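\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof for the\\ Adaptive Majority Problem on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each vertex of an $n$-vertex tree $T$ has one of two hidden colors, and a query tells
whether the two ends of a chosen edge are colored alike. Let $m(T)$ be the worst-case
number of adaptive queries required to name a vertex of the larger color class, or to
conclude that the classes have equal size. Dam\'asdi et al.\ proved that $m(T)=n-1$ for
even $n$ and that $m(T)\ge n-65$ for odd $n$.

We give a short, self-contained proof, based on one greedy rule for the adversary and one
count modulo~$2$. It also improves the bound for odd $n$ to $n-17$.
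\end{abstract}

\section{Introduction}

In the \emph{majority problem} there are $n$ balls with hidden colors. We must point to a
ball whose color is shared by more than half of the balls, or report that there is no such
ball. A query names two balls, and an \emph{adversary} tells us whether their colors
agree. Each query may depend on the earlier answers. With an unrestricted number of colors
the problem was settled by Fischer and Salzberg \cite{FS}. For two colors, Saks and Werman
\cite{SW} showed that the worst case takes exactly $n-b(n)$ queries, where $b(n)$ is the
sum of the binary digits of $n$. Shorter proofs appear in \cite{ARS,HKM,W}. For weighted
balls see \cite{GKPP}, and for queries on more than two balls see \cite{DKW,EH}.

Dam\'asdi et al.\ \cite{D} placed the balls on the vertices of a graph $G$ and allowed
only the edges of $G$ as queries. With two colors, red and blue, they write $m(G)$ for
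the optimal number of queries in the worst case. Their main theorem says that an
$n$-vertex tree $T$ has $m(T)=n-1$ if $n$ is even and $m(T)\ge n-65$ if $n$ is odd. They
also remark, without giving details, that their method should yield roughly $n-33$. We
know of no other proof for odd $n$. We prove the following.

\begin{theorem}\label{main}
Let $T$ be a tree with $n$ vertices. If $n$ is even, then $m(T)=n-1$. If $n$ is odd, then
$m(T)\ge n-17$.
\end{theorem}

The two-stage plan for odd $n$ is taken from \cite{D}. The adversary first lowers the
total imbalance to just above a power of two, keeping the components that meet a small
separator unbalanced, and then turns to a parity argument. The use of degree parities, and
the way they settle the even case, also come from \cite[Lemma~3.2]{D}.\footnote{Statement
numbers refer to the arXiv version of \cite{D}.}

What is new is how the two stages are carried out. In \cite{D}, the first stage divides
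each piece left by the separator into connecting and hanging parts, attaches auxiliary
vertices to some of them, and plays different strategies on different parts. Here a single
rule is used on the whole tree. The second stage in \cite{D} rests on a chain of seven
statements about weighted balls (2.1--2.3, 2.5 and 2.7--2.9 there). Here the adversary
changes strategy at the last possible moment, and the query that forces the change supplies
a special ball. With this ball, one direct count (Lemma~\ref{parity}) replaces the chain.
No result from the literature is assumed in the proof.

\section{Weighted majority problems}

In this section the balls have positive integer weights $w_1,\dots,w_k$, any two of them
may be compared, and the \emph{majority color} is the color of larger total weight. The
queries asked so far form a graph on the balls, whose components we call \emph{groups}.
The answers determine the coloring of each group up to swapping red and blue. Hence they
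determine the \emph{weight} of the group, which is the absolute difference between its red
weight and its blue weight. A group is \emph{dominant} if its weight exceeds the sum of
the weights of all other groups. The coloring of a dominant group decides the majority
color.

The method of the next lemma goes back to Rivest and Vuillemin \cite{RV}. It was applied
to majority in \cite{HKM} and to weighted balls in \cite{GKPP}, and our count is a variant
of the one in \cite[Lemma~2.2]{D}.

\begin{lemma}\label{parity}
Let $M\ge2$ be a power of two. Suppose that the total weight $W$ of the balls is odd, that
\[
w_1\le 2 \qquad\text{and}\qquad 2M<W<2M+2w_1,
\]
and that the balls of weight at most $2$ together weigh at least $M+2$. Then the adversary
can answer so that no group is dominant while there are four or more groups.
\end{lemma}

\begin{proof}
Among the balls of weight at most $2$ other than ball $1$, choose a set $A$ of total
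weight exactly $M$. As $M$ is even, this can be done by taking balls of weight $2$ first.
The set $B$ of all remaining balls weighs $M+1$ or $M+3$, and the latter is possible only
if $w_1=2$.

\emph{Pin} ball $1$ to be red. If $B$ weighs $M+3$ and contains a ball of weight $1$, also
pin one such ball to be blue. Since $M\ge2$, some ball of $B$ is unpinned, so the number
of colorings of $B$ that respect the pins is even. For such a coloring, let $s$ be the red
weight minus the blue weight in $B$. We need two facts.

\textbf{(a)} We always have $s>-M$, because $s\ge 2w_1-(W-M)$.

\textbf{(b)} We have $s>M$ for exactly one coloring, the one with all unpinned balls red.
Indeed, for this coloring either $s=M+1$, or $s=M+3$ and every unpinned ball weighs at
least $2$. In both cases, turning any unpinned ball blue takes $s$ below $M$.

Call a coloring of all the balls \emph{good} if it respects the pins and red is the
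majority color. If the red weight in $A$ is $j$, the latter condition reads $s+2j-M>0$.
The number of colorings of $A$ with red weight $j$ is the coefficient of $z^j$ in
\[
\prod_{i\in A}(1+z^{w_i})\equiv(1+z)^M\equiv 1+z^M \pmod 2.
\]
So, to count the good colorings modulo $2$, we may assume that $A$ is all red or all blue.
By (a) the first case gives an even number of them, and by (b) the second gives exactly
one. Thus the number of good colorings is odd.

Each query splits the good colorings consistent with the earlier answers into two classes,
and the adversary chooses the class of odd size. Suppose that at some point there are at
least four groups and one is dominant. Then some non-dominant group contains no pinned
ball. Swapping red and blue in this group preserves the answers, the pins and the majority
color. This pairs up the consistent good colorings, although their number is odd, a
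contradiction.
\end{proof}

\section{Trees}

Let $T$ be a tree with $n$ vertices. We may assume that no edge is queried twice. As in
\cite{D}, the vertex sets of the components of the forest of queried edges are called
\emph{$q$-components}. After $t$ queries there are $n-t$ of them, so our task is to bound
their number at the end of the game.

Every sequence of answers is consistent with some coloring, and the colors can be swapped
independently in each $q$-component. The \emph{weight} $w(X)$ of a $q$-component $X$ is
the absolute difference between the sizes of its color classes, and $X$ is
\emph{balanced} if $w(X)=0$. The total weight of the $q$-components always has the parity
of $n$. When a query joins $X$ and $Y$, the adversary can either \emph{add} or
\emph{subtract}, that is, give $X\cup Y$ the weight $w(X)+w(Y)$ or $|w(X)-w(Y)|$.

\emph{The game can end only if all $q$-components are balanced or one of them is
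dominant}, that is, heavier than all the others together. Indeed, if some weight is
positive, then making red the larger class wherever possible produces a majority. And a
vertex of a non-dominant $q$-component fails to be in the majority if all other unbalanced
$q$-components favor the opposite color.

For a vertex set $X$, let $d(X)$ be the number of edges of $T$ leaving $X$. For disjoint
sets we have $d(X\cup Y)\equiv d(X)+d(Y)\pmod2$. Contracting every $q$-component to a node
gives a tree $T^*$, in which $X$ has degree $d(X)$.

Fix a vertex set $U$, and call a set $X$ \emph{protected} if it meets $U$ or $d(X)$ is
odd. The adversary will use the following rule for a query joining $X$ and $Y$.

\begin{quote}
\textbf{Greedy rule.} Add if both $X$ and $Y$ meet $U$, or if $w(X)=w(Y)$ and $X\cup Y$ is
protected. Otherwise subtract.
\end{quote}

\begin{lemma}\label{greedy}
While the adversary follows the greedy rule, every $q$-component $Z$ has the following
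properties.

\textbf{(i)} If $Z$ is balanced, then it avoids $U$ and $d(Z)$ is even.

\textbf{(ii)} If $Z$ avoids $U$, then $w(Z)\le2$, with equality only if $d(Z)$ is odd.

\textbf{(iii)} If $Z$ meets $U$, then $w(Z)\le4|Z\cap U|$.
\end{lemma}

\begin{proof}
Single vertices have these properties. Suppose that $X$ and $Y$ have them, and that a
query creates $Z=X\cup Y$.

\textbf{(i)} If $w(Z)=0$, then either $X$ and $Y$ are both balanced, and $Z$ inherits the
property from them, or equal weights were subtracted, which happens only if $Z$ is not
protected.

\textbf{(ii)} Unequal weights are subtracted, so then $w(Z)\le2$. Equality requires the
weights $2$ and $0$, in which case $d(Z)$ is odd. Equal weights give $w(Z)=0$ unless
$d(Z)$ is odd. If it is odd, the common weight must be $1$, since a common weight $0$ or
$2$ would force $d(X)\equiv d(Y)\pmod 2$. Hence $w(Z)=2$.

\textbf{(iii)} If both $X$ and $Y$ meet $U$, sum their bounds. If only $X$ does, then
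$w(Y)\le2$, and $w(Z)$ is $|w(X)-w(Y)|$ or $2w(Y)$. So $w(Z)\le\max\{w(X),4\}$.
\end{proof}

The even case of Theorem~\ref{main} follows at once.

\begin{proposition}\label{even}
If $n$ is even, then $m(T)=n-1$.
\end{proposition}

\begin{proof}
Querying all $n-1$ edges suffices. For the lower bound, the adversary follows the greedy
rule with $U=\emptyset$. If the game ends with an edge unqueried, then $T^*$ has two
leaves. They have positive weights by Lemma~\ref{greedy}\,(i), so there must be a dominant
$q$-component. By (ii), it has weight $2$ and the others have total weight $1$. This is
impossible, since the total weight is even.
\end{proof}

For odd $n$, the set $U$ serves to rule out long chains of balanced $q$-components. It is
provided by a standard fact.

\begin{proposition}\label{separator}
There is a set $U$ of at most $n/16$ vertices such that every component of $T-U$ has at
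most $15$ vertices.
\end{proposition}

\begin{proof}
Root $T$. While at least $16$ vertices remain, take a lowest vertex whose remaining
subtree has at least $16$ vertices, put it in $U$, and delete that subtree. Each step
deletes at least $16$ vertices. Every component of $T-U$ is either the subtree of a child
of a chosen vertex at the time of its deletion, or the part left at the end.
\end{proof}

\begin{theorem}\label{odd}
If $n$ is odd, then $m(T)\ge n-17$.
\end{theorem}

\begin{proof}
We may assume that $n>17$. Let $M$ be the power of two with $2M<n<4M$, and take $U$ from
Proposition~\ref{separator}, so that $4|U|<M$. The total weight $W$ of the $q$-components
is always odd, and it starts at $n$.

\emph{First stage.} The adversary follows the greedy rule as long as its answers keep
$W>2M$. By Lemma~\ref{greedy}, the $q$-components meeting $U$ have total weight less than
$M$, and each of the others has weight at most $2$. So none is dominant, and the game
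cannot end in this stage. Hence there comes a query whose greedy answer would take $W$
below $2M$. Consider the position just before it is answered.

The greedy answer would be a subtraction, so one of the two $q$-components involved avoids
$U$. The lighter of the two, say $Y$, therefore has $w(Y)\le2$. The subtraction would
lower $W$ by $2w(Y)$, so
\[
2M<W<2M+2w(Y).
\]
Moreover, the $q$-components of weight at most $2$ together weigh at least
$W-(M-1)\ge M+2$. Regard each unbalanced $q$-component $X$ of this position as a ball of
weight $w(X)$, whose color is that of the larger class in $X$. These balls satisfy the
hypotheses of Lemma~\ref{parity}, with $Y$ as ball~$1$.

\emph{Second stage.} From now on, call a $q$-component \emph{live} if it contains one of
these balls, and \emph{dead} otherwise. Given the earlier answers, a query joining two
live $q$-components is equivalent to comparing a ball of one with a ball of the other. The
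adversary answers such queries, starting with the pending one, as in Lemma~\ref{parity}.
Any other query says nothing about the colors of the balls and is answered arbitrarily.
Thus the live $q$-components correspond to the groups of balls and have the same weights,
while the dead ones are balanced. As $W$ is odd, the game ends with a dominant
$q$-component. By Lemma~\ref{parity}, at most three $q$-components are then live.

It remains to count the dead ones at the end. Each is a union of $q$-components that were
balanced when the first stage ended. So it has at least two vertices and, by
Lemma~\ref{greedy}\,(i), it avoids $U$ and has even degree in $T^*$. In particular, all
leaves of $T^*$ are live. A tree with at most three leaves has no node of degree $4$ or
more, so every dead node has degree exactly $2$. Therefore $T^*$ is a subdivision of a
tree on the live nodes, and that tree has at most two edges. The dead $q$-components along
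one subdivided edge form a connected subgraph of $T-U$. They have at most $15$ vertices in
all, so there are at most $7$ of them.

The game thus ends with at most $3+2\cdot7=17$ $q$-components, that is, after at least
$n-17$ queries.
\end{proof}

Proposition~\ref{even} and Theorem~\ref{odd} together give Theorem~\ref{main}.

\section{Questions}

The best constant for odd $n$ remains unknown.

\begin{itemize}
\item Dam\'asdi et al.\ \cite{D} conjecture that $m(T)\ge n-3$ for all trees. They prove
$n-6$ for paths, and report a computation showing that the path on $15$ vertices attains
$n-3$. Is the conjecture true?

\item Of the $17$ final $q$-components allowed by our proof, $14$ are dead. Can a
different first stage keep the chains of dead $q$-components shorter, while still leaving
about half of the total weight in $q$-components of weight $1$ or $2$?
\end{itemize}

\end{document}
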